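\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H^2}
\newcommand{\E}{\mathcal E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sech}{\operatorname{sech}}

\title{\bf Global asymptotic stability of harmonic maps from 2D hyperbolic spaces as self-similar wave maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}
We determine the long time behavior of wave maps from $\R^{1+2}$ to non-positively curved targets when the data are asymptotically homogeneous, and hence in general of infinite energy. With no assumption of symmetry or smallness, the solution converges inside the light cone to a harmonic map from $\Hy$, which we identify. On the expanding hyperbolic plane, every harmonic map with bounded gradient attracts all of its smooth compactly supported perturbations, however large.

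\section{Introduction}

A wave map from a Lorentzian manifold $(\mathcal M,\Lambda)$ to a Riemannian manifold $N$ is a critical point of the action $\int_{\mathcal M}\langle du,du\rangle$. In local coordinates it solves
\begin{align}\label{wm}
\Box u^l+\Lambda^{\alpha\beta}\Gamma^l_{kp}(u)\partial_\alpha u^k\partial_\beta u^p=0.
\end{align}
Throughout, $N$ is the universal cover of a closed manifold $N_0$ of non-positive sectional curvature. The main example is $N=\Hy$. When two maps are subtracted, $N$ is identified with a Euclidean space by the exponential map at a fixed point.

Finite energy wave maps from $\R^{1+2}$ to such targets scatter \cite{KS,ST1,ST2,Tao}, so there are no solitons. The hyperbolic plane, in contrast, carries many harmonic maps. Lawrie, Oh and Shahshahani \cite{LOS2,LOS3} proposed that these maps are global attractors. A model form of their proposal is the motivation of Li's work \cite{Li}.

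\medskip
\noindent{\bf Conjecture 1.1} Let $Q:\Hy\to\Hy$ be a corotational harmonic map of finite energy. A wave map on $\R\times\Hy$ whose data agree with $Q$ outside a compact set is global and converges to $Q$.
\medskip

Without symmetry, the results in this direction concern small perturbations \cite{LMZ,Li}.

Harmonic maps from $\Hy$ also solve (\ref{wm}) on a second spacetime. The interior of a light cone in $\R^{1+2}$ is the expanding hyperbolic plane $\R\times\Hy$ with metric $e^{2s}(-ds^2+g_{\Hy})$. There (\ref{wm}) reads
\begin{align}\label{milne}
\nabla_su_s+u_s=\tau(u),
\end{align}
where $\tau(u)$ is the tension field. The static solutions of (\ref{milne}) are the self-similar wave maps. We prove that on this spacetime harmonic maps are indeed global attractors, for large data and without symmetry. As a result, they describe the late time behavior of the usual wave map equation on $\R^{1+2}$ for data that are not constant at infinity. Let $(r,\theta)$ be polar coordinates on $\R^2$.

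\begin{definition}\label{def}
Let $\gamma:\mathbb S^1\to N$ be a smooth loop and $\eta$ a smooth vector field along $\gamma$. Smooth data $(u_0,u_1):\R^2\to TN$ are asymptotically homogeneous with profile $(\gamma,\eta)$ if, for some $\mu>\frac12$ and all $j\ge0$,
\begin{align*}
|\partial_x^j(u_0-\gamma(\theta))|+r|\partial_x^j(u_1-r^{-1}\eta(\theta))|\le C_jr^{-\mu-j},\qquad r\ge1.
\end{align*}
\end{definition}

The energy of such data diverges logarithmically unless $\gamma$ is constant and $\eta=0$. The profile determines a self-similar map $U$ as follows. Let $\Psi(\sigma,\theta)$ be the wave map on $\R\times\mathbb S^1$ with data $(\gamma,\eta)$. It is global and smooth \cite{Gu}. Let $Q$ be the harmonic map from the closed unit disk to $N$ with boundary values $\Psi(\frac\pi2,\cdot)$. It is unique and smooth up to the boundary \cite{Ham}. By conformal invariance, $Q$ is also harmonic on the Poincar\'e disk $\Hy$. For $t>0$ put
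\begin{align}\label{U}
U(t,x)=\begin{cases}
\Psi\big(\arcsin (t/r),\theta\big),& r\ge t,\\[2pt]
Q\Big(\dfrac{x}{t+\sqrt{t^2-r^2}}\Big),& r\le t.
\end{cases}
\end{align}
The map $U$ is continuous and solves (\ref{wm}) off the cone $r=t$.

\begin{theorem}\label{T1}
Let $u$ be the wave map from $\R^{1+2}$ to $N$ with asymptotically homogeneous data, and let $U$ be given by (\ref{U}). Then $u$ is global and smooth. For $0<\alpha<\frac12$, $t\ge1$ and $x\in\R^2$,
\begin{align}\label{pt}
\dist\big(u(t,x),U(t,x)\big)\le C_\alpha\big(t\,(1+|t-r|)\big)^{-\alpha/2}.
\end{align}
Moreover, for each $0<c<1$,
\begin{align}\label{en}
\frac1t\int_t^{2t}\int_{|x|\le ct'}|\partial_{t,x}(u-U)|^2\,dx\,dt'\le C_{\alpha,c}\,t^{-2\alpha}.
\end{align}
\end{theorem}

The same proof gives the analogue of Conjecture 1.1 for (\ref{milne}), for a much larger class of harmonic maps.

\begin{theorem}\label{T2}
Let $Q:\Hy\to N$ be a harmonic map with $\sup|\nabla Q|<\infty$. Let $(u_0,u_1)$ be smooth data at $s=0$ which equal $(Q,0)$ outside a compact set. Then (\ref{milne}) has a smooth solution for all $s\ge0$, and for $0<\alpha<\frac12$,
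\begin{align*}
\sup_{\Hy}\dist(u,Q)^2+\int_{\Hy}\big(|u_s|^2+|\nabla u|^2-|\nabla Q|^2\big)\le C_\alpha e^{-2\alpha s}.
\end{align*}
\end{theorem}

The last integral is at least $\|u_s\|_{L^2}^2+\|\nabla\dist(u,Q)\|_{L^2}^2$; see Lemma \ref{convex}. On closed surfaces we obtain a wave map version of the Eells--Sampson theorem.

\begin{theorem}\label{T3}
Let $\Sigma$ be a closed hyperbolic surface and let $N_0$ have negative curvature. Let $(u_0,u_1):\Sigma\to TN_0$ be smooth, and assume that the image of $\pi_1(\Sigma)$ under $u_0$ is not cyclic. Then (\ref{milne}) has a smooth solution on $[0,\infty)\times\Sigma$. It converges exponentially, both uniformly and in energy, to the harmonic map homotopic to $u_0$.
\end{theorem}

\noindent{\bf Remark 1.1} We do not prove Conjecture 1.1 itself, which concerns the product metric. Equation (\ref{milne}) differs from the equation on the product by the term $u_s$. Our argument uses the dissipation caused by this term, and it uses the flatness of the cone.

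\medskip
\noindent{\bf Remark 1.2} Every harmonic map which is smooth up to the boundary of the disk occurs in Theorem \ref{T1}, since $\Psi$ can be prescribed at $\sigma=\frac\pi2$. Theorem \ref{T2} covers all harmonic maps of finite energy, by the Bochner formula and the mean value inequality. It also covers maps of infinite energy, such as the identity of $\Hy$ and the harmonic quasi-isometries of \cite{BH}.

\medskip
\noindent{\bf Remark 1.3} By (\ref{pt}), $u(t/\epsilon,x/\epsilon)\to U(t,x)$ as $\epsilon\to0$, uniformly for $t\ge t_0>0$. Thus the singular data $(\gamma,\eta/r)$ have a canonical evolution. It does not depend on the profile used to smooth them at the origin.

\medskip
\noindent{\bf Remark 1.4} The energy decay in Theorem \ref{T2} fails for $\alpha>\frac12$; see the end of Section 6. All constants may depend on the solution.

\subsection{Outline of the proof and main ideas}

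Let $f=\dist(u,Q)$. The Dirichlet energy is convex along geodesics of $N$ \cite{Har,SY}, so the energy of $u$ relative to $Q$ controls $f$ in $H^1$. The term $u_s$ in (\ref{milne}) makes the kinetic energy integrable in $s$.

For a semilinear damped equation one would now add a multiple of $\int u_s(u-Q)$ to the energy, as in \cite{HZ}. The geometric version of this correction produces the Hessian of $f^2$, and thereby the term $\int f|u_s|^2$. In two dimensions the energy does not bound $\sup f$, so this term cannot be absorbed. It is the main difficulty for large data.

We remove it in three steps. First, the energy cannot concentrate as $s\to\infty$, because concentration would produce a harmonic sphere. The choice of a good time and scale follows Struwe \cite{Str}, Lin \cite{Lin} and Sterbenz--Tataru \cite{ST2}, and we use a compactness result of \cite{ST2}. Second, the flat small data theory can then be applied in a Lorentz frame adapted to each point, with a time step of fixed length. This shows that local $H^2$ norms grow at most exponentially in $s$. Third, a logarithmic inequality of Brezis--Gallou\"et type \cite{BG} turns this weak bound into $\sup f\lesssim\sqrt s$. That is enough for the corrected energy to decay like $e^{-c\sqrt s}$. The same inequality then gives $\sup f\to0$, and a second correction gives the stated rate.

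For Theorem \ref{T1} we must also control the flux into the cone. Far outside the cone, the solution is a small perturbation of the large $1+1$ dimensional wave map $\Psi$, and a direct energy estimate suffices.

\subsection{History}

The critical small data theory on $\R^{1+2}$ is due to Tao \cite{Tao2} and Tataru \cite{Tat}, among others. The large data theory at finite energy is due to Krieger--Schlag \cite{KS}, Sterbenz--Tataru \cite{ST1,ST2} and Tao \cite{Tao}. The relation between self-similar wave maps and harmonic maps from $\Hy$ is classical \cite{SS}. In \cite{ST2,Tao} it serves, together with the dilation vector field, to exclude self-similar behavior at finite energy. In the setting of Theorem \ref{T1}, that behavior is the rule. Germain \cite{Ger} studied equivariant self-similar solutions in critical Besov spaces. Bonk and Donninger \cite{BD} proved a forward stability result for large wave maps in supercritical dimensions, under small corotational perturbations.

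On the product $\R\times\Hy$, Lawrie, Oh and Shahshahani proved the stability of the corotational harmonic maps under small corotational perturbations \cite{LOS1}. They treated large corotational data for a range of endpoints \cite{LOS2}. Small perturbations without symmetry were handled by Li, Ma and Zhao \cite{LMZ} for harmonic maps of small energy, and by Li \cite{Li} for admissible harmonic maps of any energy.

Wave maps to $\Hy$ on expanding hyperbolic surfaces arise from the vacuum Einstein equations with $U(1)$ symmetry. Choquet-Bruhat and Moncrief \cite{CM} treated that coupled system for small data. Theorem \ref{T3} concerns large data on the fixed background. Ringstr\"om \cite{Rin} obtained large data asymptotics for a related equation in $1+1$ dimensions.

Section 2 collects the flat theory. Sections 3 to 6 treat the interior of the cone, and Section 7 treats the exterior. The theorems are proved in Section 8.

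\section{Notations and Preliminaries}

\subsection{Hyperbolic planes and light cones}

Embed $N_0$ isometrically in a Euclidean space. For a map $u$ into $N$, let $\phi$ be its projection to $N_0$. Then $|\partial\phi|=|\partial u|$. Let $-\kappa^2$ be a lower bound for the curvature of $N$.

Let $(\varrho,\theta)$ be polar coordinates on $\Hy$. We write $B(z,\ell)$ for geodesic balls and $B_s=\{\varrho\le s\}$. The cone $\{T>r\}$ in Minkowski space is parametrized by
\begin{align}\label{coord}
T=e^s\cosh\varrho,\qquad r=e^s\sinh\varrho .
\end{align}
For a solution of (\ref{milne}), the density $e=\frac12(|u_s|^2+|\nabla u|^2)$ satisfies
\begin{align}\label{loc}
\partial_se=-|u_s|^2+\dv\langle u_s,\nabla u\rangle .
\end{align}
Integrating over cones gives, for $|h|\le\ell$,
\begin{align}\label{fsp}
\int_{B(z,\ell-|h|)}e(s+h)\le e^{2|h|}\int_{B(z,\ell)}e(s).
\end{align}

Given $p=(s_*,z_*)$, choose a Lorentz transformation composed with a dilation that sends $(T,x)=(1,0)$ to $p$. It acts as a translation in $s$ and an isometry of $\Hy$, and it is unique up to an orthogonal transformation of $x$. Let $\phi^p$ be the pullback of $\phi$, and set
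\begin{align*}
\phi^{p,\ell}(t,y)=\phi^p(1+\ell t,\ell y).
\end{align*}
This is a wave map on a subset of $\R^{1+2}$. On a bounded set $G$ of points $(t,y)$, and for small $\ell$, we have $s=s_*+\ell t+O(\ell^2)$. The normal coordinates of $z$ about $z_*$ are $\ell y+O(\ell^2)$. Moreover,
\begin{align}\label{frame}
\ell\,\partial_s=(1+\ell t)\partial_t+\ell y\cdot\nabla_y,\qquad
\int_G|\partial\phi^{p,\ell}|^2\,dt\,dy\sim\ell^{-1}\iint_{G'}e\,ds\,dz,
\end{align}
where $G'$ is the image of $G$ and the implicit constants are absolute.

\subsection{Wave maps on flat space}

A finite energy weakly harmonic map $\R^2\to N_0$ is constant. Indeed, it is smooth \cite{Hel}, it extends to $\mathbb S^2$ \cite{SU}, and it lifts to $N$. The squared distance from the lift to a point is subharmonic, and so the map is constant.

We use three published results on wave maps from $\R^{1+2}$ to $N_0$.

\begin{itemize}
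\item[(F1)] (\cite{ST1,ST2}) Smooth data which are constant, with zero velocity, outside a compact set have a global smooth evolution.
\item[(F2)] (\cite[Theorem 1.1]{Tat}) There is $\epsilon_0>0$ such that, if these data have energy at most $\epsilon_0$, then
\[
\sup_t\|(\phi,\phi_t)(t)\|_{\dot H^2\times\dot H^1}\le C\|(\phi,\phi_t)(0)\|_{\dot H^2\times\dot H^1}.
\]
\item[(F3)] (\cite[Proposition 5.1]{ST2}) There is $\epsilon_1>0$ with the following property. Let $\mathcal Q$ be a spacetime cube, and let $\phi_n$ be smooth wave maps on $3\mathcal Q$ with energy at most $\epsilon_1$ on each time slice. If $\|\partial_t\phi_n\|_{L^2(3\mathcal Q)}\to0$, then a subsequence converges strongly in $H^1(\mathcal Q)$.
\end{itemize}

\begin{lemma}\label{exist}
The solutions in Theorems \ref{T1}, \ref{T2} and \ref{T3} are global to the future and smooth.
\end{lemma}

\begin{proof}
Let smooth data be given near a closed disk centered at $0$. Take a radial cutoff $\chi$, with $0\le\chi\le1$, which equals $1$ on the disk and is supported in a slightly larger disk. The data $u_0(\chi(y)y)$ and $\chi(y)u_1(\chi(y)y)$ satisfy the hypothesis of (F1). Hence the original data have a smooth evolution on the whole domain of dependence of the disk. This proves the claim for Theorem \ref{T1}.

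In the other two cases, the classical local theory gives a solution on a maximal interval $[0,s_*)$. Suppose $s_*<\infty$, and let $p$ lie on $\{s=s_*\}$. In the frame of $p$, the disk $\{T=1-h,\ |x|\le2h\}$ lies in $\{0<s<s_*\}$ if $h$ is small. Its domain of dependence contains a neighborhood of $p$. By the first paragraph and uniqueness, $u$ extends smoothly to a neighborhood of $p$. Either $\Sigma$ is compact, or $u=Q$ outside a compact set by finite speed of propagation. So all derivatives of $u$ remain bounded as $s\to s_*$, which is a contradiction.
\end{proof}

We need a local form of (F2) with a linear bound. Put
\begin{align*}
\mathcal C=\{|t|\le1,\ |y|\le1\},\qquad \mathcal C^-=\{-2\le t\le-1,\ |y|\le10\}.
\end{align*}

\begin{lemma}\label{H2}
There is $\epsilon_2>0$ such that the following holds. If $\phi$ is a smooth wave map on $\{-2\le t\le1,\ |y|\le10\}$ and $\|\partial\phi\|^2_{L^2(\mathcal C^-)}\le\epsilon_2$, then
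\[
\|\partial\phi\|_{H^1(\mathcal C)}\le C\|\partial\phi\|_{H^1(\mathcal C^-)}.
\]
\end{lemma}

\begin{proof}
Let $g_1=|\partial\phi|^2$ and $g_2=|\partial\phi|^2+|\partial^2\phi|^2$. By Chebyshev's inequality there is $t_0\in[-2,-1]$ with $\int_{|y|\le10}g_i(t_0)\le3\int_{\mathcal C^-}g_i$ for $i=1,2$.

We extend the data at $t_0$ by folding the domain. Take cutoffs $\chi_1,\chi_2$ with values in $[0,1]$. Let $\chi_1=1$ for $|y|\le6$ and $\chi_1=0$ for $|y|\ge7$. Let $\chi_2=0$ for $|y|\le4$ and $\chi_2=1$ for $|y|\ge5$. Set
\[
\Phi_a(y)=\chi_1(y)y+\chi_2(y)a,\qquad a\in\R^2,\quad |a|\le a_0.
\]
For small $a_0$, the map $\Phi_a$ is uniformly bi-Lipschitz on $|y|\le5$. For fixed $|y|\ge5$, the map $a\mapsto\Phi_a(y)$ is a translation. Therefore, for every $g\ge0$,
\[
\int_{|a|\le a_0}\int_{|y|\le7}g(\Phi_a(y))\,dy\,da\le C\int_{|y|\le10}g .
\]
So we can choose $a$ with $\int_{|y|\le7}g_i(t_0,\Phi_a(y))\,dy\le C\int_{\mathcal C^-}g_i$ for both $i$.

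Consider the data $\big(\phi(t_0)\circ\Phi_a,\ \chi_1\,\phi_t(t_0)\circ\Phi_a\big)$. They are trivial for $|y|\ge7$ and have energy at most $C\epsilon_2$. Their $\dot H^2\times\dot H^1$ norm is at most $C\|\partial\phi\|_{H^1(\mathcal C^-)}$. Their evolution $\tilde\phi$ equals $\phi$ on $\mathcal C$, because $\Phi_a$ is the identity on $|y|\le4$.

Energy conservation and (F2) bound $\partial\tilde\phi$ and $\nabla\partial\tilde\phi$ in $L^\infty_tL^2_y$. The remaining derivative $\tilde\phi_{tt}$ is bounded by using the equation and $\|\partial\tilde\phi\|_{L^4}^2\le C\|\partial\tilde\phi\|_{L^2}\|\nabla\partial\tilde\phi\|_{L^2}$.
\end{proof}

\section{The Relative Energy}

In Sections 3 to 6 we make the following assumption.

\medskip
\noindent{\bf (H)} The map $u$ is a smooth solution of (\ref{milne}) on $[s_0,\infty)\times\Hy$, where $s_0\ge1$. The map $Q$ is harmonic with $\sup|\nabla Q|<\infty$. On the exterior region $\{\varrho\ge s\}$, the first and second derivatives of $\phi$ with respect to $ds^2+g_{\Hy}$ are bounded. On that region, either $u=Q$ or
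\begin{align}\label{H}
\dist(u,Q)+|u_s|+|\nabla u|+|\nabla Q|\le Cse^{-s}.
\end{align}

Let $f=\dist(u,Q)$, and let $u^\lambda=\exp_Q(\lambda\xi)$, $0\le\lambda\le1$, be the geodesic from $Q$ to $u$. Put
\[
Y=\partial_\lambda u^\lambda|_{\lambda=1},\qquad h(\lambda)=\tfrac12|\nabla u^\lambda|^2 .
\]
Then $|\xi|=|Y|=f$, and $Y$ is the gradient of $\frac12\dist(\cdot,Q)^2$ at $u$. Define
\begin{align*}
W=h(1)-h(0)-h'(0)=\int_0^1(1-\lambda)h''\,d\lambda,\qquad V=h'(1)-h'(0)=\int_0^1h''\,d\lambda .
\end{align*}

\begin{lemma}\label{convex}
We have $\frac12|\nabla f|^2\le W\le V$ almost everywhere, and
\begin{align}
\tfrac12|\nabla u|^2&=\tfrac12|\nabla Q|^2+W+\dv\langle\xi,\nabla Q\rangle,\label{id1}\\
\langle\tau(u),Y\rangle&=-V+\dv\big(\langle Y,\nabla u\rangle-\langle\xi,\nabla Q\rangle\big).\label{id2}
\end{align}
There is $f_0>0$ such that, wherever $f\le f_0$,
\begin{align}\label{VW}
|V-2W|\le Cf\,(W+f^2).
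\end{align}
\end{lemma}

\begin{proof}
Fix an orthonormal frame of $\Hy$ at the point considered. The fields $J_i=\partial_iu^\lambda$ are Jacobi fields, so $J_i''=\mathcal RJ_i$, where primes denote $\nabla_\lambda$. The operator $\mathcal R$ is symmetric and non-negative, with $|\mathcal R|\le Cf^2$ and $|\mathcal R'|\le Cf^3$. Hence
\begin{align}\label{second}
h''=\sum_i\big(|J_i'|^2+\langle\mathcal RJ_i,J_i\rangle\big).
\end{align}
Since $|J_i'|=|\nabla_i\partial_\lambda u^\lambda|\ge|\partial_if|$, we get $h''\ge|\nabla f|^2$. This gives the first claim.

We have $h'(0)=\langle\nabla\xi,\nabla Q\rangle$ and $h'(1)=\langle\nabla Y,\nabla u\rangle$. As $\tau(Q)=0$, identities (\ref{id1}) and (\ref{id2}) follow.

Finally, an integration by parts gives $V-2W=\int_0^1\lambda(1-\lambda)h'''d\lambda$, where
\[
h'''=\sum_i\big(4\langle J_i',\mathcal RJ_i\rangle+\langle\mathcal R'J_i,J_i\rangle\big).
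\]
By (\ref{second}), $\int_0^1|J_i'|\le V^{1/2}$, and so $|J_i|\le C+V^{1/2}$. For $f\le1$ this yields
\[
|V-2W|\le C\big(f^2V^{1/2}(1+V^{1/2})+f^3(1+V)\big)\le Cf(f^2+V).
\]
For small $f$ we can absorb $V$, and (\ref{VW}) follows.
\end{proof}

Set $\delta(s)=s^2e^{-s}$ and $m(s)=\sup_{\Hy}f(s,\cdot)$. With all integrals taken over $B_s$, define
\begin{align*}
K=\int|u_s|^2,\qquad \E=\frac12K+\int W,\qquad I=\int\langle u_s,Y\rangle,\qquad D=\frac12\int f^2 .
\end{align*}

\begin{lemma}\label{ode}
For $s\ge s_0$,
\begin{align}
&\E'=-K+O(\delta),\qquad D'=I+O(\delta),\label{E}\\
&I'\le-I+(1+\kappa m)K-\int V+C\delta,\label{I}\\
&D\le4\int W+C\delta,\qquad |I|+D\le C(\E+\delta).\label{P}
\end{align}
\end{lemma}

\begin{proof}
All boundary integrals over $\partial B_s$ below, including those caused by the motion of $\partial B_s$, are $O(\delta)$. If $u=Q$ in the exterior, they vanish. Otherwise each integrand is $O(s^2e^{-2s})$ by (\ref{H}). Here we use $|\xi_s|\le C|u_s|$ and $|\nabla\xi|\le C(|\nabla u|+|\nabla Q|)$, and the second of these also bounds $W$. The length of $\partial B_s$ is at most $\pi e^s$.

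By (\ref{loc}) and (\ref{id1}),
\[
\partial_s\big(\tfrac12|u_s|^2+W\big)=-|u_s|^2+\dv\big(\langle u_s,\nabla u\rangle-\langle\xi_s,\nabla Q\rangle\big).
\]
Also $\partial_s\frac12f^2=\langle u_s,Y\rangle$. This proves (\ref{E}).

The Hessian comparison theorem gives $\langle u_s,\nabla_sY\rangle\le(1+\kappa f)|u_s|^2$. Together with (\ref{milne}) and (\ref{id2}), this proves (\ref{I}).

Since $\dv\nabla\varrho=\coth\varrho\ge1$,
\[
\int f^2\le\int_{\partial B_s}f^2+2\int f|\nabla f|\le C\delta+\frac12\int f^2+2\int|\nabla f|^2 .
\]
As $|\nabla f|^2\le2W$, this is the first inequality in (\ref{P}). The second follows from $|I|\le\frac12K+D$.
\end{proof}

\begin{lemma}\label{bounds}
Let $k(s)=\int_{B_{s+4}}|u_s|^2$. Then
\[
\sup_s\E(s)<\infty,\qquad \int_{s_0}^\infty k\,ds<\infty,\qquad \sup_{s,z}\int_{B(z,1)}e(s)<\infty .
\]
\end{lemma}

\begin{proof}
The first two claims follow from (\ref{E}), since $\E\ge0$ and $k\le K+C\delta$. For the third, multiply (\ref{id1}) by a cutoff which equals $1$ on $B(z,1)$ and is supported in $B(z,2)$. This gives
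\[
\int_{B(z,1)}e\le C+C\int_{B(z,2)}\big(|u_s|^2+W+f\big).
\]
The integrand on the right is bounded outside $B_s$ by (H). Its integral over $B(z,2)\cap B_s$ is bounded by the first claim and (\ref{P}).
\end{proof}

\section{Absence of Energy Concentration}

\begin{proposition}\label{noconc}
For each $\epsilon>0$ there are $\ell>0$ and $s_1$ such that $\int_{B(z,\ell)}e(s)\le\epsilon$ for all $s\ge s_1$ and $z\in\Hy$.
\end{proposition}

\begin{proof}
Suppose not. Then there are $\epsilon>0$, times $s_n\to\infty$, and balls with radii tending to $0$ which carry energy at least $2\epsilon$ at time $s_n$. We may take $\epsilon$ as small as we wish.

{\bf Step 1. A good time and scale.} Let $\varepsilon_n=n^{-1}+\int_{s_n-1}^\infty k$, so that $\varepsilon_n\to0$. By the Hardy--Littlewood maximal inequality there is $s_n'$ with $|s_n'-s_n|\le C\varepsilon_n^{1/2}$ and
\begin{align}\label{max}
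\frac1{2h}\int_{s_n'-h}^{s_n'+h}k\,ds\le\varepsilon_n^{1/2}\qquad\text{for all }0<h\le\tfrac12 .
\end{align}
By (\ref{fsp}), at time $s_n'$ a ball of radius $o(1)$ still carries energy greater than $\epsilon$.

The density $e(s_n',\cdot)$ is bounded. Thus $\ell\mapsto\sup_z\int_{B(z,\ell)}e(s_n')$ is continuous and vanishes at $0$. So there are $\ell_n\to0$ and points $z_n$ with
\[
\sup_z\int_{B(z,\ell_n)}e(s_n')=\epsilon,\qquad \int_{B(z_n,\ell_n)}e(s_n')\ge\frac\epsilon2 .
\]
Since $e$ is uniformly bounded in the exterior, $\varrho(z_n)\le s_n'+1$ for large $n$. By (\ref{fsp}), for large $n$ and $|h|\le\ell_n/2$,
\begin{align}\label{two}
\sup_z\int_{B(z,\ell_n/2)}e(s_n'+h)\le2\epsilon,\qquad \int_{B(z_n,2\ell_n)}e(s_n'+h)\ge\frac\epsilon4 .
\end{align}

{\bf Step 2. Rescaling.} Let $p_n=(s_n',z_n)$ and $\phi_n=\phi^{p_n,\ell_n}$. The domains of these wave maps exhaust $\R^{1+2}$. By (\ref{frame}) and Lemma \ref{bounds}, $\partial\phi_n$ is bounded in $L^2_{loc}$, and
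\begin{align}\label{fin}
\limsup_{n\to\infty}\int_{|t|\le1,\,|y|\le L}|\partial\phi_n|^2\le C,
\end{align}
with $C$ independent of $L$. By (\ref{max}), $(1+\ell_nt)\partial_t\phi_n+\ell_ny\cdot\nabla\phi_n\to0$ in $L^2_{loc}$. Hence $\partial_t\phi_n\to0$ in $L^2_{loc}$.

Fix $y_0\in\R^2$. The first bound in (\ref{two}) gives, for large $n$,
\[
\int_{|t|\le1/8,\ |y-y_0|\le1/3}|\partial\phi_n|^2\le C\epsilon .
\]
So some time slice of this cylinder has energy at most $C\epsilon$. By the flat energy inequality, the energy in $|y-y_0|\le\frac1{12}$ is at most $C\epsilon$ for every $|t|\le\frac18$.

For small $\epsilon$ we may therefore apply (F3) on a cube of fixed size centered at $(0,y_0)$. By a diagonal argument there is $c_1>0$ such that a subsequence converges to a map $\phi_\infty$, strongly in $H^1_{loc}(\{|t|<c_1\})$.

{\bf Step 3. The limit.} Strong convergence shows that $\phi_\infty$ is a weak solution. It does not depend on $t$, so it is weakly harmonic on $\R^2$. It has finite energy by (\ref{fin}). It is not constant, by strong convergence and the second bound in (\ref{two}). This contradicts Section 2.2.
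\end{proof}

\section{Growth of Higher Norms and a Pointwise Bound}

\begin{proposition}\label{log}
For all large $s$,
\begin{align}\label{m}
m(s)\le C\sqrt s\,\big(\E(s)+\delta(s)\big)^{1/2}.
\end{align}
\end{proposition}

\begin{proof}
{\bf Step 1. Exponential growth.} By Proposition \ref{noconc} and (\ref{frame}), we can fix a small $\ell>0$ and $s_1\ge s_0+1$ such that
\[
\|\partial\phi^{p,\ell}\|^2_{L^2(\mathcal C^-)}\le\epsilon_2\qquad\text{whenever } s(p)\ge s_1 .
\]
Put $\mathcal N(p)=\|\partial\phi^{p,\ell}\|_{H^1(\mathcal C)}$ and $\mathcal N^*(s)=\sup\{\mathcal N(p):s_1\le s(p)\le s\}$. The latter is finite for each $s$, by smoothness and (H).

Every point $p'$ of the box $\mathcal C^-$ attached to $p$ satisfies
\[
s(p)-3\ell\le s(p')\le s(p)-\ell .
\]
The frame of $p'$ can be chosen to differ from that of $p$ by a linear map which is $O(\ell)$ close to the identity. So the box $\mathcal C$ attached to $p'$ contains the ball of radius $\frac12$ about $p'$, in the rescaled coordinates of $p$. A fixed number of such balls covers $\mathcal C^-$.

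Lemma \ref{H2} now gives $\mathcal N(p)\le C_0\,\mathcal N^*(s(p)-\ell)$ for $s(p)\ge s_1+3\ell$. By induction, $\mathcal N^*(s)\le Ce^{As}$ for some $A>0$.

{\bf Step 2. The logarithmic inequality.} We have $|\partial f|\le|\partial\phi|+|\nabla Q|$. In three dimensions, $H^1\subset L^6$ and $W^{1,6}\subset C^{1/2}$. By Step 1, the $C^{1/2}$ seminorm of $f(s,\cdot)$ on balls of radius $\ell/2$ is therefore at most $Ce^{As}$.

For $0<h\le\frac12$, the mean of a function over $B(z,h)$ is at most $C\sqrt{\log(1/h)}$ times its $H^1(B(z,1))$ norm. To see this, integrate the radial derivative of its circular means and apply the Cauchy--Schwarz inequality. Hence, for $h\le\ell/2$,
\[
f(s,z)\le C\sqrt{\log(1/h)}\;\|f(s)\|_{H^1(B(z,1))}+Ce^{As}h^{1/2}.
\]
By Lemma \ref{convex}, (\ref{P}) and (H), we have $\|f(s)\|^2_{H^1(B(z,1))}\le C(\E+\delta)$. Taking $h=e^{-2(A+1)s}$ proves (\ref{m}).
\end{proof}

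\section{Decay of the Relative Energy}

\begin{proposition}\label{decay}
Assume (H). For $0<\alpha<\frac12$ and $s\ge s_0$,
\[
\E(s)+m(s)^2\le C_\alpha e^{-2\alpha s}.
\]
\end{proposition}

\begin{proof}
{\bf Step 1. Subexponential decay.} Since $\E$ is bounded, (\ref{m}) gives $m(s)\le C\sqrt s$. Fix a large $S$, and let $a=cS^{-1/2}$ with $c>0$ small and independent of $S$. On $[s_0,S]$ we then have $a(1+\kappa m)\le\frac12$. By (\ref{P}), the functional $\mathcal F=\E+a(I+D)$ satisfies
\[
|\mathcal F-\E|\le\tfrac12\E+C\delta .
\]
By (\ref{E}), (\ref{I}) and $V\ge W$,
\begin{align}\label{F}
\mathcal F'\le-\frac12K-a\int W+C\delta\le-\frac{2a}3\mathcal F+C\delta .
\end{align}
Integrating up to $S$ gives $\E(S)\le Ce^{-c'\sqrt S}$. By (\ref{m}) again, $m(s)\to0$ and $\int^\infty m\,ds<\infty$.

{\bf Step 2. The rate.} For large $s$ we have $m\le f_0$. By (\ref{VW}), (\ref{I}) and (\ref{P}),
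\[
I'\le-I+K-2\int W+Cm\E+C\delta .
\]
Define
\begin{align*}
\mathcal G&=\E+\alpha I+(2\alpha^2-\alpha)D\\
&=\frac12\int|u_s+\alpha Y|^2+\int W-\alpha(1-\alpha)D .
\end{align*}
By (\ref{P}),
\[
\mathcal G\ge\frac12\int|u_s+\alpha Y|^2+(1-2\alpha)^2\int W-C\delta .
\]
Thus $\E\le C_\alpha\tilde{\mathcal G}$, where $\tilde{\mathcal G}=\mathcal G+C_1\delta$ and $C_1$ is large.

Since $\int|u_s+\alpha Y|^2=K+2\alpha I+2\alpha^2D$, the inequality for $I'$ and (\ref{E}) give
\begin{align}\label{G}
\mathcal G'+2\alpha\mathcal G\le-(1-2\alpha)\int|u_s+\alpha Y|^2+Cm\E+C\delta .
\end{align}
Hence $\tilde{\mathcal G}'\le(-2\alpha+C_\alpha m)\tilde{\mathcal G}+C\delta$. Both $m$ and $e^{2\alpha s}\delta$ are integrable, so $\E\le C_\alpha e^{-2\alpha s}$. The bound on $m$ follows from (\ref{m}), on using this estimate with a slightly larger $\alpha$.
\end{proof}

To justify Remark 1.4, let $Q$ be constant in Theorem \ref{T2}, and let $u\not\equiv Q$ take values in a geodesic through $Q$. The equation is then linear. For $\alpha=\frac12$, (\ref{G}) becomes $\mathcal G'+\mathcal G=0$. Here $\mathcal G>0$, because $\frac14$ is not an eigenvalue of $-\Delta$ on $\Hy$. Since $\mathcal G\le C\E$, we get $\E\ge ce^{-s}$.

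\section{Estimates Outside the Light Cone}

Let $u$ and $U$ be as in Theorem \ref{T1}. For $0\le t<r$ write
\[
r=e^\zeta\cosh\nu,\qquad t=e^\zeta\sinh\nu .
\]
Put $Z=(\partial_\zeta,\partial_\theta)$ and $\mathcal D=(\partial_\nu,\partial_\zeta,\sech\nu\,\partial_\theta)$. Equation (\ref{wm}) takes the form
\begin{align}\label{dS}
u_{\nu\nu}+\tanh\nu\,u_\nu-u_{\zeta\zeta}-u_\zeta-\sech^2\nu\,u_{\theta\theta}=\mathcal B(u)(\mathcal Du,\mathcal Du),
\end{align}
where $\mathcal B(u)$ is a bilinear form depending smoothly on $u$.

Here $U=\Psi(\sigma,\theta)$ with $\sin\sigma=\tanh\nu$, so that $d\sigma/d\nu=\sech\nu$. For maps independent of $\zeta$, (\ref{dS}) is the wave map equation in $(\sigma,\theta)$. Thus $U$ solves (\ref{dS}), each $Z^\beta U$ is bounded, and
\begin{align}\label{Ub}
|Z^\beta\mathcal DU|+|U_{\nu\nu}|+|U-\Psi(\tfrac\pi2,\theta)|\le C_\beta e^{-\nu}.
\end{align}

\begin{proposition}\label{ext}
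There is $R\ge1$ such that, in the region $t\ge0$, $r\ge t+R$,
\[
\sum_{|\beta|\le2}\big|(\partial_\nu,\partial_\zeta,\partial_\theta)^\beta(u-U)\big|\le Cr^{-1/2}\log(2+r).
\]
\end{proposition}

\begin{proof}
The region is $\{\nu\ge0,\ \zeta\ge\nu+\log R\}$. In it, $\omega:=r^{-1/2}\le Ce^{-\nu}$. Write $u-U=\omega w$. Then
\[
w_{\nu\nu}-w_{\zeta\zeta}-\sech^2\nu\,w_{\theta\theta}=F,
\]
where
\[
F=\tfrac14\sech^2\nu\,w+\omega^{-1}\big[\mathcal B(u)(\mathcal Du,\mathcal Du)-\mathcal B(U)(\mathcal DU,\mathcal DU)\big].
\]

Let $\|\cdot\|$ be the $H^4$ norm in $(\zeta,\theta)$ on the slice $\nu+\log R\le\zeta\le L-\nu$. We consider only slices of length at least $1$, so that the Sobolev constants are uniform. Put
\[
X(\nu)=\|\mathcal Dw\|+(1+\nu)^{-1}\|w\| .
\]
Suppose $X\le1$. Then $\|u-U\|\le C$. The quotient $\mathcal D\omega/\omega$ is a bounded function of $\nu$, and $H^4$ is an algebra. By (\ref{Ub}), the terms of $F$ which are linear in $(w,\mathcal Dw)$ carry a factor $O(e^{-\nu})$. The quadratic terms carry a factor $\omega$. Hence
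\[
\|F\|\le C(1+\nu)^2e^{-\nu}X .
\]

The fields $Z$ commute with the operator on the left side of the equation for $w$. The lateral boundaries are null, and $\sech\nu$ is decreasing. The energy inequality therefore gives
\[
\|\mathcal Dw(\nu)\|\le\|\mathcal Dw(0)\|+\int_0^\nu\|F\| .
\]
Also $\|w(\nu)\|\le\|w(0)\|+\int_0^\nu\|\mathcal Dw\|$. By Gronwall's inequality, $X\le CX(0)$ as long as $X\le1$.

Definition \ref{def} gives $X(0)\le CR^{\frac12-\mu}$, uniformly in $L$. For large $R$, a continuity argument thus shows that $X\le1$ throughout. Now let $L\to\infty$. By the embedding $H^4\subset C^2$, and by the equation in the case of $w_{\nu\nu}$, the derivatives of $w$ of order at most two are $O(1+\nu)$. Since $\nu\le\log(2r)$, the proposition follows.
\end{proof}

\section{The Proofs of the Theorems}

\subsection{Proof of Theorem \ref{T1}}

Global existence is Lemma \ref{exist}. A dilation does not change $U$, so we may assume $R=1$ in Proposition \ref{ext}. Use the coordinates (\ref{coord}) with $T=t+2$ and $s\ge1$. In these coordinates, the map $Q$ is $U(t+2,x)$.

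We verify (H). Since $T-r=e^{s-\varrho}$, the exterior $\{\varrho\ge s\}$ lies in $\{t\ge0,\ 1\le r-t<2\}$. There $r\sim e^{s+\varrho}$ and $e^{-\nu}\sim r^{-1/2}$. Moreover,
\[
\partial_s+\partial_\varrho=\frac{r+t+2}{r+t}(\partial_\zeta+\partial_\nu),\qquad
\partial_s-\partial_\varrho=\frac{r-t-2}{r-t}(\partial_\zeta-\partial_\nu).
\]
These coefficients and their derivatives along $\partial_\zeta,\partial_\nu$ are bounded. The unit angular derivative is $(\sinh\varrho)^{-1}\partial_\theta$.

By (\ref{Ub}) and Proposition \ref{ext}, $u$ stays in a compact set on the exterior, and its first and second derivatives are bounded there. Furthermore,
\[
\dist\big(u,\Psi(\tfrac\pi2,\theta)\big)+|u_s|+|\nabla u|\le C(s+\varrho)e^{-(s+\varrho)/2}\le Cse^{-s}.
\]
Since $Q$ is smooth on the closed disk, $\dist(Q,\Psi(\frac\pi2,\theta))+|\nabla Q|\le Ce^{-\varrho}$. Hence (\ref{H}) holds, and Proposition \ref{decay} applies.

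For $r\ge t+1$, estimate (\ref{pt}) follows from Proposition \ref{ext}. For $r\le t+1$ it suffices to consider large $t$. There $e^{2s}=T^2-r^2\ge c\,t(1+|t-r|)$, and so
\[
\dist\big(u(t,x),U(t+2,x)\big)\le C_\alpha\big(t(1+|t-r|)\big)^{-\alpha/2}.
\]
By (\ref{U}), $|\partial_tU|\le C|t^2-r^2|^{-1/2}$. Integrating over $[t,t+2]$ gives
\[
\dist\big(U(t+2,x),U(t,x)\big)\le C\big(t(1+|t-r|)\big)^{-1/2}.
\]
This proves (\ref{pt}).

For (\ref{en}), we write $\partial_iu-\partial_iQ=\int_0^1\partial_\lambda J_i\,d\lambda$ in coordinates, where $|\partial_\lambda J_i|\le C(|J_i'|+f|J_i|)$. For large $s$, the proof of Lemma \ref{convex} and (\ref{VW}) give
\[
|\nabla(u-Q)|^2\le C(V+f^2)\le C(W+f^2).
\]
The region in (\ref{en}) corresponds to $s=\log t+O(1)$ and $\varrho=O(1)$. If $U$ is replaced by $U(\cdot+2,\cdot)$, the left side of (\ref{en}) is therefore at most $C\sup_{s\ge\log t-C}(\E+D)\le Ct^{-2\alpha}$. On this region $|\partial_{t,x}(U(\cdot+2,\cdot)-U)|\le Ct^{-2}$, so the replacement costs only $O(t^{-2})$. \qed

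\subsection{Proof of Theorem \ref{T2}}

The solution is global by Lemma \ref{exist}. By finite speed of propagation, after a translation in $s$ we have $u=Q$ for $\varrho\ge s\ge s_0$. A harmonic map to $N_0$ with bounded gradient has bounded second derivatives, by interior elliptic estimates. So (H) holds. By (\ref{id1}), the integral in the theorem equals $2\E$. The result follows from Proposition \ref{decay}. \qed

\subsection{Proof of Theorem \ref{T3}}

The harmonic map $Q$ homotopic to $u_0$ exists and is unique \cite{ES,Har}. Using a homotopy, lift $u$ and $Q$ to maps $\Hy\to N$ which are equivariant under the same representation of $\pi_1(\Sigma)$. The functions $f,W,V,e$ descend to $\Sigma$.

Define $K,\E,I,D$ by integrating over $\Sigma$, and put $k=K$. There are no boundary terms, so (\ref{E}) and (\ref{I}) hold, and $\E$ is non-increasing. Only (\ref{P}) needs a new proof.

If $dQ$ had rank at most one everywhere, the image of $Q$ would lie in a geodesic \cite{Sam}. The image of $\pi_1(\Sigma)$ would then be cyclic. Hence $dQ$ has rank two on a closed disk $\Omega\subset\Sigma$. Let $J_i^\perp$ be the component of $J_i$ normal to the geodesic $u^\lambda$. On $\Omega\cap\{f>0\}$ we have $\sum_i|J_i^\perp(0)|^2\ge c$. Since the curvature is negative, (\ref{second}) gives there
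\[
W\ge c\sum_i\int_0^{1/2}\big(|(J_i^\perp)'|^2+f^2|J_i^\perp|^2\big)d\lambda\ge c\min(f,f^2).
\]
The last step uses the inequality $|J(0)|^2\le2l^{-1}\int_0^l|J|^2+2l\int_0^l|J'|^2$ with $l=\min(\frac12,f^{-1})$.

By the Poincar\'e inequality and the boundedness of $\E$,
\[
D\le C\int_\Sigma|\nabla f|^2+C\Big(\int_\Omega f\Big)^2\le C\int_\Sigma W+C\Big(\int_\Sigma W\Big)^2\le C\int_\Sigma W .
\]
Thus $|I|+D\le C\E$.

Propositions \ref{noconc} and \ref{log}, and Step 1 of Proposition \ref{decay}, now apply with the same proofs. They show that $m$ is bounded. Therefore (\ref{F}) holds for all large $s$ with a fixed $a>0$. It follows that $\E$ decays exponentially, and by (\ref{m}) so does $m$. \qed

\begin{thebibliography}{99}
\bibitem{BH} Y. Benoist, D. Hulin, Harmonic quasi-isometric maps between rank one symmetric spaces, Ann. of Math. 185 (2017).
\bibitem{BD} A. Bonk, R. Donninger, Future stability of large-data wave maps in energy-supercritical dimensions, arXiv:2603.01924.
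\bibitem{BG} H. Brezis, T. Gallou\"et, Nonlinear Schr\"odinger evolution equations, Nonlinear Anal. 4 (1980).
\bibitem{CM} Y. Choquet-Bruhat, V. Moncrief, Future global in time Einsteinian spacetimes with $U(1)$ isometry group, Ann. Henri Poincar\'e 2 (2001).
\bibitem{ES} J. Eells, J. H. Sampson, Harmonic mappings of Riemannian manifolds, Amer. J. Math. 86 (1964).
\bibitem{Ger} P. Germain, Besov spaces and self-similar solutions for the wave-map equation, Comm. Partial Differential Equations 33 (2008).
\bibitem{Gu} C.-H. Gu, On the Cauchy problem for harmonic maps defined on two-dimensional Minkowski space, Comm. Pure Appl. Math. 33 (1980).
\bibitem{Ham} R. Hamilton, Harmonic maps of manifolds with boundary, Lecture Notes in Math. 471, Springer, 1975.
\bibitem{HZ} A. Haraux, E. Zuazua, Decay estimates for some semilinear damped hyperbolic problems, Arch. Rational Mech. Anal. 100 (1988).
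\bibitem{Har} P. Hartman, On homotopic harmonic maps, Canad. J. Math. 19 (1967).
\bibitem{Hel} F. H\'elein, R\'egularit\'e des applications faiblement harmoniques entre une surface et une vari\'et\'e riemannienne, C. R. Acad. Sci. Paris 312 (1991).
\bibitem{KS} J. Krieger, W. Schlag, Concentration compactness for critical wave maps, EMS Monographs in Mathematics, 2012.
\bibitem{LOS1} A. Lawrie, S.-J. Oh, S. Shahshahani, Stability of stationary equivariant wave maps from the hyperbolic plane, arXiv:1402.5981.
\bibitem{LOS2} A. Lawrie, S.-J. Oh, S. Shahshahani, Equivariant wave maps on the hyperbolic plane with large energy, arXiv:1505.03728.
\bibitem{LOS3} A. Lawrie, S.-J. Oh, S. Shahshahani, The Cauchy problem for wave maps on hyperbolic space in dimensions $d\ge4$, arXiv:1510.04296.
\bibitem{Li} Z. Li, Asymptotic stability of large energy harmonic maps under the wave map from 2D hyperbolic spaces to 2D hyperbolic spaces, arXiv:1707.01362.
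\bibitem{LMZ} Z. Li, X. Ma, L. Zhao, Asymptotic stability of harmonic maps between 2D hyperbolic spaces under the wave map equation. II. Small energy case, arXiv:1703.05207.
\bibitem{Lin} F.-H. Lin, Gradient estimates and blow-up analysis for stationary harmonic maps, Ann. of Math. 149 (1999).
\bibitem{Rin} H. Ringstr\"om, On a wave map equation arising in general relativity, Comm. Pure Appl. Math. 57 (2004).
\bibitem{SU} J. Sacks, K. Uhlenbeck, The existence of minimal immersions of 2-spheres, Ann. of Math. 113 (1981).
\bibitem{Sam} J. H. Sampson, Some properties and applications of harmonic mappings, Ann. Sci. \'Ecole Norm. Sup. 11 (1978).
\bibitem{SY} R. Schoen, S.-T. Yau, Compact group actions and the topology of manifolds with nonpositive curvature, Topology 18 (1979).
\bibitem{SS} J. Shatah, M. Struwe, Geometric wave equations, Courant Lecture Notes 2, 1998.
\bibitem{ST1} J. Sterbenz, D. Tataru, Energy dispersed large data wave maps in $2+1$ dimensions, Comm. Math. Phys. 298 (2010), 139--230.
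\bibitem{ST2} J. Sterbenz, D. Tataru, Regularity of wave-maps in dimension $2+1$, Comm. Math. Phys. 298 (2010), 231--264.
\bibitem{Str} M. Struwe, Equivariant wave maps in two space dimensions, Comm. Pure Appl. Math. 56 (2003).
\bibitem{Tao2} T. Tao, Global regularity of wave maps II. Small energy in two dimensions, Comm. Math. Phys. 224 (2001).
\bibitem{Tao} T. Tao, Global regularity of wave maps III--VII, arXiv preprints, 2008--2009.
\bibitem{Tat} D. Tataru, Rough solutions for the wave maps equation, Amer. J. Math. 127 (2005), 293--377.
\end{thebibliography}

\end{document}
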